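\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cS}{{\cal S}}

\title{\bf Heterotic supergravity from $\beta$ symmetry and S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bi-vector $\beta$ symmetry determines the bosonic action of heterotic supergravity. It leaves free coefficients in the bilinear and quartic fermion terms, which have so far been fixed with supersymmetry. We show that one more bosonic symmetry fixes all of them. Among the $\beta$ invariant actions of leading order in $\alpha'$ with a gravitino kinetic term, ${\cal N}=1$ supergravity coupled to super Yang--Mills is the only one, up to the normalization of the fermions, whose neutral sector has SL(2,$\mathbb R$) duality on a six-torus. The action of this group on the fermions is derived, and it takes a ten dimensional form parameterized by a six-vector. When the same bilinear couplings are written in any dimension $D\geq5$, a quartic completion compatible with both dualities exists only for $D=6$ and $D=10$. Local supersymmetry is a consequence and is never assumed.
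\end{abstract}

\tableofcontents

\section{Introduction}

Toroidal reductions of the tree level string effective action have a continuous O($d,d$) symmetry \cite{sen}. Its non-geometric generators, labelled by a bi-vector $\beta$, can be written in terms of ten dimensional fields, and they fix the NSNS and RR couplings of the parent theory \cite{bmn,by}. Baron, N\'u\~nez and Rodr\'iguez applied this principle to the gauge fields and fermions of heterotic supergravity \cite{bnr}. The bosonic action is again unique, but four bilinear and two quartic fermion invariants survive, and supersymmetry was needed to relate them. The same freedom is present in double field theory and generalized geometry \cite{sdft,ksv}.

On $T^6$ the theory has a second hidden symmetry, the SL(2,$\mathbb R$) S-duality of ${\cal N}=4$ supergravity \cite{csf,matter,senrev}. Hidden symmetries are known to restrict fermion couplings. Electric-magnetic duality determines quartic terms up to invariants \cite{gz}, with the remaining constants usually taken from supersymmetry \cite{cdfv}. It was shown in \cite{bhp} that hidden symmetries fix the Pauli couplings of a Dirac fermion. The gravitino has been studied at bilinear order in \cite{bhp2,dkn}, and the known quartic terms of some cosmological reductions were found to be invariant in \cite{ds}. As far as we know, no derivation of the complete ten dimensional action from bosonic symmetries has been given.

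Here we give such a derivation. In Section \ref{red} we reduce the general $\beta$ invariant action to four dimensions. In Section \ref{sdual} we impose S-duality with an unknown action on the fermions, and obtain both this action and the bilinear couplings. Section \ref{four} fixes the two quartic couplings. The result is the supergravity of \cite{sugra}. That this theory is S-duality invariant is well known, and what is new is the converse. We nevertheless check the invariance directly, to all orders in fermions, in Appendix \ref{apb}. In Section \ref{dim} we show that the same requirement selects $D=6$ and $D=10$. Section \ref{conclu} contains our conclusions, and conventions are collected in Appendix \ref{apa}.

\section{$\beta$ invariant actions in ten and four dimensions}\label{red}

The fermions are the generalized dilatino $\rho$, the gravitino $\psi_a$ and $n$ gaugini $\chi_I$. We group the last two as $\Psi_A=(\psi_a,\chi_I/\sqrt2)$. Our starting point is the following result of \cite{bnr}. At leading order in $\alpha'$ and up to a total derivative, the $\beta$ invariant actions are $\int\sqrt{-g}\,e^{-2\phi}\cL$, with
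\be
\cL=R+4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac14F^2-a_0\cL_0+2a_1\cL_1+a_2\cL_2+\cL_4\,,\label{family}
\ee
where
\begin{subequations}\label{bil}
\begin{align}
\cL_0&=\bar\Psi^A\gamma^b\nabla_b\Psi_A-\tfrac1{24}H_{bcd}\bar\Psi^A\gamma^{bcd}\Psi_A-\tfrac12H_{abc}\bar\psi^a\gamma^b\psi^c-F^I_{ab}\bar\psi^a\gamma^b\chi_I\,,\\
\cL_1&=\bar\psi^a\nabla_a\rho-\tfrac18H_{abc}\bar\psi^a\gamma^{bc}\rho-\tfrac18F^I_{ab}\bar\chi_I\gamma^{ab}\rho\,,\\
\cL_2&=\bar\rho\gamma^a\nabla_a\rho-\tfrac1{24}H_{abc}\bar\rho\gamma^{abc}\rho\,,
\end{align}
\end{subequations}
and
\be
\cL_4=-\frac{q_0}{192}\,y\cdot y+\frac{q_2}{384}\,y\cdot Z\,,\qquad y_{abc}=\bar\Psi^A\gamma_{abc}\Psi_A\,,\qquad Z_{abc}=\bar\rho\gamma_{abc}\rho\,.\label{L4}
\ee
In the notation of \cite{bnr}, $a_0=-\alpha_4$, $a_1=4\alpha_3$, $a_2=\alpha_1$ and $Y=2y$. The fourth bilinear invariant of that paper is a total derivative. Supergravity is the point $a_0=a_1=a_2=q_0=q_2=1$ \cite{bnr,ksv}. We assume throughout that the gravitino has a kinetic term, that is $a_0\neq0$.

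The $\beta$ transformations behind \eqref{family} say that $\Psi_A$ and $\rho$ transform under Spin(1,9)$\times$SO(1,9+$n$) as $({\bf16},{\rm vector})$ and $(\overline{\bf16},{\bf1})$. This assignment is already forced by the field content. For $n=496$ the fermions have $16\times507$ components, too few for any non-trivial irreducible representation of the second factor other than the vector. The gaugini then show that the vectors come in a $\bf16$, and only a singlet $\overline{\bf16}$ is left.

We now take the fields to be independent of $d=6$ coordinates and keep $r\geq0$ commuting vector multiplets. The neutral sector is $r=0$. Flat indices split as $a=(\alpha,i)$, and $\Psi_A=(\psi_\alpha,\xi_m)$ with $m=(j,I)$ taking $d+r$ values. The value of $d$ plays no role until Section \ref{four}.

Let $V_{i\alpha\beta}$ be the Kaluza--Klein field strengths, and $p_{\alpha ij}$ the symmetric part of $\partial_\alpha E\,E^{-1}$, where $E$ is the internal vielbein. The spin connection has components $w_{\alpha\beta i}=-w_{i\alpha\beta}=\frac12V_{i\alpha\beta}$ and $w_{ji\alpha}=p_{\alpha ij}$. We define
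\be
K_{i\alpha\beta}=\frac{V_{i\alpha\beta}-H_{\alpha\beta i}}{\sqrt2}\,,\quad
N_{m\alpha\beta}=\Big(\frac{V_{j\alpha\beta}+H_{\alpha\beta j}}{\sqrt2},F_{I\alpha\beta}\Big)\,,\quad
P_{\alpha im}=\Big(p_{\alpha ij}+\tfrac12H_{\alpha ij},\frac{F_{I\alpha i}}{\sqrt2}\Big).
\ee
As in \cite{ms}, $P$ is the current of the coset O($d,d+r$)/O($d$)$\times$O($d+r$). The pair $(K,N)$ consists of $2d+r$ closed two-forms ${\cal F}^M$ dressed with the coset vielbein, and the invariant metric is $-1$ on $K$ and $+1$ on $N$. The remaining components with one external index are the composite connections. We include them in the derivative $\cD_\alpha$.

Let $\varphi=\phi-\frac12\ln\det E$ be the four dimensional dilaton. We pass to the Einstein frame by $g\to e^{2\varphi}g$, which adds $2\eta_{\gamma[\alpha}\partial_{\beta]}\varphi$ to $w_{\gamma\alpha\beta}$, and we rescale all fermions by $e^{-\varphi/2}$. Powers of $e^{-\varphi}$ are absorbed in $K$, $N$ and $H_{\alpha\beta\gamma}=\epsilon_{\alpha\beta\gamma\delta}k^\delta$, so that these fields are canonically normalized. With
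\be
J=\gamma^{0123}\,,\qquad\sigma=\gamma^\alpha\psi_\alpha\,,\qquad v_\alpha=2\partial_\alpha\varphi\,,\qquad\slashed K=K_{i\alpha\beta}\gamma^{\alpha\beta}\gamma^i\,,
\ee
the bilinears \eqref{bil} become, in the Einstein measure,
\begin{subequations}\label{bil4}
\begin{align}
\cL_0={}&\bar\Psi^A\slashed\cD\Psi_A-v_\alpha\bar\psi^\alpha\sigma+\tfrac14\bar\Psi^AJ\slashed k\Psi_A+\tfrac12k^\delta\bar\psi^\alpha J\gamma_{\alpha\beta\delta}\psi^\beta+2P_{\beta im}\bar\xi^m\gamma^i\psi^\beta\nonumber\\
&+\tfrac{\sqrt2}8\big(\bar\Psi^A\slashed K\Psi_A-4K_{i\alpha\beta}\bar\psi^\alpha\gamma^i\psi^\beta\big)-\sqrt2N_{m\alpha\beta}\bar\xi^m\gamma^\alpha\psi^\beta\,,\\
\cL_1={}&\bar\psi^\alpha\cD_\alpha\rho-\tfrac14\bar\psi_\alpha\slashed v\gamma^\alpha\rho-\tfrac14k^\beta\bar\psi^\alpha J\gamma_{\alpha\beta}\rho+\tfrac12P_{\beta im}\bar\xi^m\gamma^i\gamma^\beta\rho\nonumber\\
&+\tfrac{\sqrt2}4K_{i\alpha\beta}\bar\psi^\alpha\gamma^\beta\gamma^i\rho-\tfrac{\sqrt2}8N_{m\alpha\beta}\bar\xi^m\gamma^{\alpha\beta}\rho\,,\\
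\cL_2={}&\bar\rho\slashed\cD\rho+\tfrac14\bar\rho J\slashed k\rho+\tfrac{\sqrt2}8\bar\rho\slashed K\rho\,.
\end{align}
\end{subequations}
The quartic term keeps its form. The bosonic part becomes $R-\frac12v^2+\frac12k^2-P^2-\frac14(K^2+N^2)$.

We write the terms of the bilinear Lagrangian that contain $k$, $K$ or $N$ as
\be
k\cdot X+\tfrac12K\cdot O_K+\tfrac12N\cdot O_N\,.
\ee
With $\tau_2=e^{-2\varphi}$, the Bianchi identity of $H$ reads
\be
\nabla_\alpha\Big(\frac{k^\alpha}{\tau_2}\Big)+\frac1{4\tau_2}\big(N\cdot{*N}-K\cdot{*K}\big)=0\,.
\ee
We impose it with a multiplier $\tau_1$ and eliminate $k=u-X$, where $u_\alpha=\partial_\alpha\tau_1/\tau_2$. The result is
\begin{align}
\cL^{(4d)}={}&R-\tfrac12(u^2+v^2)-P^2-\tfrac14(K^2+N^2)+\frac{\tau_1}{4\tau_2}\big(N\cdot{*N}-K\cdot{*K}\big)\nonumber\\
&+\cL'+\tfrac12K\cdot O_K+\tfrac12N\cdot O_N+\cL_4-\tfrac12X^2\,,\label{L4d}
\end{align}
where $\cL'$ is the bilinear Lagrangian at $K=N=0$ and $k=u$.

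\section{S-duality of the $\beta$ invariant actions}\label{sdual}

In this section we define S-duality and reduce it to three conditions. We then solve the two that are bilinear in fermions.

\subsection{Boson fields}

For all values of the couplings, the action \eqref{L4d} is invariant under real shifts of $\tau=\tau_1+i\tau_2$. It is also invariant under rescalings of $\tau$, compensated by rescalings of ${\cal F}^M$. The fermions $\Phi=(\psi_\alpha,\rho,\xi_m)$ are inert under this triangular group.

By \emph{S-duality} we mean an extension of the triangular group to SL(2,$\mathbb R$) which commutes with the Lorentz group and with O($d,d+r$), and which acts on the fermions linearly and without derivatives. The triangular group is transitive on $\tau$, so the action on $\Phi$ is induced from the stabilizer of $\tau=i$. The extra generator is therefore
\be
\delta\tau=\omega\tau^2\,,\qquad\delta{\cal F}^M=-\omega\,{\cal G}^M\,,\qquad\delta\Phi=\theta\,T\Phi\,,\qquad\theta=\omega\tau_2\,.\label{gen}
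\ee
Here $\omega$ is constant, $*{\cal G}_M=2\,\partial\cL^{(4d)}/\partial{\cal F}^M$, and the Einstein metric and the coset are inert. The real constant matrix $T$ commutes with Spin(1,3)$\times$Spin($d$)$\times$O($d+r$) and is otherwise \emph{unknown}. We let $T$ act on polynomials in the fermions as a derivation, and say that a quantity has charge $q$ if $T$ multiplies it by $iq$.

The condition of Gaillard and Zumino \cite{gz} for covariance of the field equations under \eqref{gen} is
\be
\delta'\cL^{(4d)}=\frac\omega4\,{\cal G}_M\cdot{*{\cal G}^M}\,,\label{GZ}
\ee
up to a total derivative, where $\delta'$ is the variation at fixed ${\cal F}^M$. In the coset frame, the self-dual parts of ${\cal G}_M$ are
\be
\sqrt{\tau_2}\,{\cal G}^+_N=\tau N^+-i\tau_2O_N^+\,,\qquad\sqrt{\tau_2}\,{\cal G}^+_K=-\bar\tau K^+-i\tau_2O_K^+\,.
\ee
The variations needed on the left hand side are
\be
\delta'(K,N)=\omega\tau_1(K,N)\,,\qquad\delta u=-2\partial\theta=2\theta v\,,\qquad\delta v=-2\theta u\,.\label{duv}
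\ee
The bosonic terms satisfy \eqref{GZ} identically. The other terms separate according to their degree in $\cal F$ and in $\Phi$. Those without derivatives on the fermions can be total derivatives only if they vanish. Hence S-duality is equivalent to
\begin{subequations}
\begin{align}
&\delta\cL'=\text{total derivative}\,,\label{C1}\\
&O_N^+\ \text{has charge}\ +1\,,\qquad O_K^+\ \text{has charge}\ -1\,,\label{C2}\\
&T\,\cI=0\,,\qquad\cI\equiv\cL_4-\tfrac12X^2+\tfrac18\big(O_K^2+O_N^2\big)\,.\label{C3}
\end{align}
\end{subequations}
To obtain the last line, note that the quartic part of the right hand side of \eqref{GZ} is $-\frac{i\theta}4(O_N^{+2}-O_K^{+2})+{\rm c.c.}$ By \eqref{C2} this equals $-\frac\theta8T(O_K^2+O_N^2)$.

\subsection{Fermion fields}\label{ferm}

Since $T$ commutes with O($d+r$), it does not mix $\xi_m$ with the other fermions. The couplings of $\xi_m$ turn out to determine $T$ completely.

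Consider first the terms of \eqref{C1} that are quadratic in $\xi$, with $\tau_1$ and the coset constant. They come from $-a_0\bar\xi^m(\slashed\nabla+\frac14J\slashed u)\xi_m$. Using $\delta u=-2\partial\theta$ and integrating by parts, their variation is
\be
-2a_0\,\theta\ \overline{\big(T+\tfrac12J\big)\xi^m}\ \slashed\nabla\xi_m\,.
\ee
Here $\theta$ is proportional to the arbitrary positive function $\tau_2$. Thus $T\xi=-\frac12J\xi$.

Next, the only term of $\cL'$ containing $P$ is $-P_{\beta im}\bar\xi^m\gamma^i(2a_0\psi^\beta-a_1\gamma^\beta\rho)$. Its invariance requires
\be
T\big(2a_0\psi^\beta-a_1\gamma^\beta\rho\big)=\tfrac12J\big(2a_0\psi^\beta-a_1\gamma^\beta\rho\big)\,.\label{TP}
\ee
Finally, write $\psi_\alpha=t_\alpha+\frac14\gamma_\alpha\sigma$ with $\gamma^\alpha t_\alpha=0$. Then
\be
O^m_{N\alpha\beta}=\tfrac1{\sqrt2}\,\bar\xi^m\big[4a_0\gamma_{[\alpha}t_{\beta]}+\gamma_{\alpha\beta}(a_0\sigma-a_1\rho)\big]\,.
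\ee
Lorentz invariance prevents $T$ from mixing $t_\alpha$ with $\sigma$ or $\rho$. Since $\xi_+$ has charge $-\frac12$, condition \eqref{C2} gives
\be
T(a_0\sigma-a_1\rho)=\tfrac32J(a_0\sigma-a_1\rho)\,.\label{TN}
\ee

If $a_1$ vanished, the $\gamma$-trace of \eqref{TP} would give $T\sigma=-\frac12J\sigma$, contradicting \eqref{TN}. So $a_1\neq0$, and we can rescale $\rho$ to set $a_1=a_0\equiv a$. Define
\be
\lambda=\sigma-\rho\,,\qquad\zeta_\alpha=\psi_\alpha-\tfrac12\gamma_\alpha\lambda\,,\qquad s=\gamma^\alpha\zeta_\alpha\,.\label{vars}
\ee
Then $\rho=s+\lambda$ and $2\psi^\beta-\gamma^\beta\rho=\gamma^\alpha\gamma^\beta\zeta_\alpha$. The last expression is an invertible function of $\zeta$, so
\be
T\zeta_\alpha=\tfrac12J\zeta_\alpha\,,\qquad T\lambda=\tfrac32J\lambda\,,\qquad T\xi_m=-\tfrac12J\xi_m\,.\label{T}
\ee
These are the familiar U(1) charges of ${\cal N}=4$ supergravity.

To find $a_2$, we first set $a=a_2=1$ and substitute \eqref{vars} in \eqref{bil4}. With the identities of Appendix \ref{apa2} one finds, up to a total derivative in $\cL'$,
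\begin{subequations}\label{explicit}
\begin{align}
\cL'={}&-\bar\zeta_\alpha\gamma^{\alpha\beta\gamma}D_\beta\zeta_\gamma-\tfrac12\bar\lambda\slashed D\lambda-\bar\xi^m\slashed D\xi_m+\tfrac12\bar\zeta_\alpha(\slashed v-J\slashed u)\gamma^\alpha\lambda\nonumber\\
&-P_{\beta im}\bar\xi^m\gamma^i\gamma^\alpha\gamma^\beta\zeta_\alpha\,,\\
X^\beta={}&\tfrac14\bar\zeta_\alpha J\gamma^{\alpha\beta\gamma}\zeta_\gamma+\tfrac38\bar\lambda J\gamma^\beta\lambda-\tfrac14\bar\xi^mJ\gamma^\beta\xi_m-\tfrac12\bar\zeta_\alpha J\gamma^\beta\gamma^\alpha\lambda\,,\\
O^i_{K\alpha\beta}={}&\tfrac{\sqrt2}4\big(2\bar\zeta_\alpha\gamma^i\zeta_\beta+\epsilon_{\alpha\beta\gamma\delta}\bar\zeta^\gamma J\gamma^i\zeta^\delta+\bar\zeta^\gamma\gamma_{\alpha\beta}\gamma_\gamma\gamma^i\lambda-\bar\xi^m\gamma_{\alpha\beta}\gamma^i\xi_m\big)\,,\\
O^m_{N\alpha\beta}={}&\tfrac1{\sqrt2}\bar\xi^m\Theta_{\alpha\beta}\,,\qquad\Theta_{\alpha\beta}=\gamma_{\alpha\beta}\lambda-\gamma^\gamma\gamma_{\alpha\beta}\zeta_\gamma=\gamma_{\alpha\beta}\lambda+4\gamma_{[\alpha}t_{\beta]}\,,
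\end{align}
\end{subequations}
where $D_\alpha=\cD_\alpha+\frac12u_\alpha T$.

By \eqref{duv}, $D_\alpha\Phi$ transforms like $\Phi$ and $\delta(v-iu)=-2i\theta(v-iu)$. Since $\zeta_+\lambda_+$ has charge 2, $\cL'$ is invariant. The self-dual part of $O_K$ contains only $\zeta_-\zeta_-$, $\zeta_+\lambda_-$ and $\xi_+\xi_+$, all of charge $-1$. That of $O_N$ contains only $\xi_+\lambda_+$ and $\xi_-\zeta_+$, both of charge $+1$. Thus \eqref{C1} and \eqref{C2} hold.

For general $a$ and $a_2$, the bilinear Lagrangian is $a$ times the previous one, plus $(a_2-a)\cL_2$. The extra term adds to $O_K^+$ a multiple of $(a_2-a)\bar\lambda_+\gamma_{\alpha\beta}\gamma^i\lambda_+$, which has charge 3. Therefore \eqref{C1} and \eqref{C2} hold if and only if $T$ is given by \eqref{T} and
\be
a_0=a_1=a_2=a\,.
\ee

For $d=6$, the transformation \eqref{T} can be written with ten dimensional indices. Let $\Omega$ be the constant six-vector along the torus with component $\omega$, so that $\Omega^{\mu_1\dots\mu_6}\partial_{\mu_6}\cdots=0$. With a suitable orientation, the four-form $\Sigma=e^{-2\phi}*\Omega$ has components $\Sigma_{\alpha\beta\gamma\delta}=\theta\,\epsilon_{\alpha\beta\gamma\delta}$. From \eqref{vars} and \eqref{T} we get $T\psi_\alpha=\frac12J\psi_\alpha+\gamma_\alpha J\lambda$ and $T\rho=-\frac12J\rho+2J\lambda$. Hence the Einstein frame fermions transform as
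\begin{subequations}\label{cov}
\begin{align}
\delta_\Omega\psi_a&=\tfrac1{48}\Sigma_{bcde}\gamma^{bcde}\psi_a-\tfrac12\Sigma_{abcd}\gamma^{cd}\psi^b+\tfrac16\Sigma_{abcd}\gamma^{bcd}\rho\,,\\
\delta_\Omega\rho&=\tfrac5{48}\Sigma_{abcd}\gamma^{abcd}\rho+\tfrac13\Sigma_{abcd}\gamma^{bcd}\psi^a\,,\\
\delta_\Omega\chi_I&=\tfrac1{48}\Sigma_{abcd}\gamma^{abcd}\chi_I\,.
\end{align}
\end{subequations}
The $\beta$ transformations conserve the number of generalized dilatini, which is why they cannot relate $\cL_0$, $\cL_1$ and $\cL_2$ \cite{bnr}. The six-vector transformation exchanges $\rho$ with the gravitino.

\section{Quartic fermion interactions}\label{four}

It remains to impose \eqref{C3} for $d=6$. From now on $X$, $O_K$ and $O_N$ denote the expressions \eqref{explicit}, so that
\be
\cI=-\frac{q_0}{192}\,y\cdot y+\frac{q_2}{384}\,y\cdot Z+a^2\Big(-\tfrac12X^2+\tfrac18O_K^2+\tfrac18O_N^2\Big)\,.\label{I}
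\ee

Both couplings are fixed by the terms with two $\xi$ and two $\lambda$. Set $\zeta=0$, so that $\psi_\alpha=\frac12\gamma_\alpha\lambda$ and $\rho=\lambda$, and let $x_{abc}=\bar\xi^m\gamma_{abc}\xi_m$. A subscript $(p)$ will denote the components of a three-form with $p$ external indices. With $c=2p-4$, the identities \eqref{sand} and \eqref{fierz} give
\be
y_{(p)}=x_{(p)}-\frac c4Z_{(p)}\,,\qquad\frac18O_N^2=\frac1{1536}\,x^{abc}\,\bar\Theta^{\alpha\beta}\gamma_{abc}\Theta_{\alpha\beta}=\sum_p\frac{c^2-4}{1536}\,x_{(p)}\cdot Z_{(p)}\,.\label{ON}
\ee
At $\zeta=0$ the vector $X$ is neutral and $O_K$ does not contain $\lambda$. The components with odd $p$ are also neutral. The charged part of the $\xi^2\lambda^2$ terms is therefore that of
\be
\frac1{384}\Big[(q_2-4q_0+3a^2)\,x_{(0)}\cdot Z_{(0)}+(q_2-a^2)\,x_{(2)}\cdot Z_{(2)}\Big]\,.\label{key}
\ee

Under SL(2,$\mathbb C$)$\times$SU(4), $\xi_+$ is a $({\bf2},{\bf4})$ and $\lambda_+$ is a $({\bf2},\overline{\bf4})$. Their antisymmetric squares are $({\bf1},{\bf10})\oplus({\bf3},{\bf6})$ and $({\bf1},\overline{\bf10})\oplus({\bf3},{\bf6})$, and the two summands correspond to $p=0$ and $p=2$. So the two terms of \eqref{key} contain two independent non-zero invariants of type $\xi_+\xi_+\lambda_+\lambda_+$. Both have charge 2, and both coefficients must vanish:
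\be
q_0=q_2=a^2\,.\label{q}
\ee
In Appendix \ref{apb} we show that all other charged terms of $\cI$ then cancel.

We can now undo the rescaling of $\rho$ and state the result. \emph{Let $a_0\neq0$ and $r\geq0$. The reduction of \eqref{family} on $T^6$ is S-duality invariant if and only if}
\be
a_1\neq0\,,\qquad a_1^2=a_0a_2\,,\qquad q_0=a_0^2\,,\qquad q_2=a_1^2\,.\label{main}
\ee
\emph{The action of S-duality on the fermions is then unique.}

Real rescalings of $\Psi_A$ and $\rho$ bring any solution of \eqref{main} to $a_0=a_1=a_2=\pm1$ and $q_0=q_2=1$. The two signs are exchanged by $\Phi\to i\Phi$, and positivity of the fermion norm selects one of them. The fermionic Lagrangian is then
\be
-\cL_0+2\cL_1+\cL_2-\frac1{768}\big(Y_{abc}Y^{abc}-Y_{abc}Z^{abc}\big)\,,\qquad Y=2y\,.
\ee
This is the complete fermionic Lagrangian of ${\cal N}=1$ supergravity coupled to super Yang--Mills, in the form given in \cite{bnr,ksv}. In particular, the action is locally supersymmetric.

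The non-abelian theory is not required to be S-duality invariant. It is enough to test the neutral sector, where $\xi_m$ consists of the internal components of the gravitino. The gaugino couplings follow because $\beta$ symmetry places $\chi_I$ and $\psi_a$ in the same multiplet.

\section{The dimension of spacetime}\label{dim}

Sections \ref{red} and \ref{sdual}, apart from \eqref{L4} and \eqref{cov}, use only the Clifford algebra and the flip rule \eqref{flip}. We can therefore ask the same question in any dimension $D=4+d\geq5$.

Let $\cS$ be an irreducible real spinor representation of Spin($1,D-1$). It carries symmetric maps $\gamma^a:\cS\to\cS^*$ and $\gamma^a:\cS^*\to\cS$ that obey the Clifford algebra \cite{deligne}, so \eqref{flip} holds. We take $\Psi_A\in\cS$, $\rho\in\cS^*$ and the Lagrangian \eqref{family}, \eqref{bil}, with $a_0\neq0$ and $d+r\geq2$. The term $\cL_4$ is now allowed to be \emph{any} quartic polynomial invariant under Spin($1,D-1$)$\times$O($1,D-1+n$). Section \ref{ferm} again gives \eqref{T} and $a_0=a_1=a_2=a$.

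Suppose that \eqref{C3} holds. At $\rho=0$, invariance under the orthogonal group makes $\cL_4$ a quadratic polynomial $W$ in the bispinor $\Psi^A\otimes\Psi_A\in\Lambda^2\cS$. The terms of $\cI$ of type $\xi_+^4$ have charge $-2$ and must vanish. The bilinears $X$ and $O_N$ do not contribute to them, so
\be
W(\xi_+^m\otimes\xi_{m+})=-\frac{a^2}{64}\big(\bar\xi_+^m\gamma_{\alpha\beta}\gamma^i\xi_{m+}\big)^2\,.\label{W}
\ee
The entries of $\xi^m_+\otimes\xi_{m+}$ obey no quadratic relation when $m$ takes at least two values. Indeed, ${\rm Sym}^2\Lambda^2\cS_+$ is the sum of two inequivalent irreducible GL($\cS_+$) modules, with Young diagrams $(1^4)$ and $(2,2)$. Both survive, since neither a product of four distinct components nor the square of a single entry vanishes. Hence \eqref{W} determines $W$ on all of $\Lambda^2\cS_+$.

Now keep only the $\gamma$-traceless gravitino $t_+$, and set $S^i_{\alpha\beta}=\bar t_{\alpha+}\gamma^it_{\beta+}$. By \eqref{W} and \eqref{tS}, $W=-\frac{a^2}4S^{+2}$. From \eqref{explicit}, $O_K=\sqrt2\,S^-$. The terms of type $t_+^4$ have charge 2, so their sum $\frac{a^2}4(S^{-2}-S^{+2})$ must vanish. This is the condition
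\be
\epsilon^{\alpha\beta\gamma\delta}\,S^i_{\alpha\beta}S_{i\gamma\delta}=0\,.\label{pf}
\ee

Write $\cS_+=\mathbb C^2\otimes\mathbb C^\nu$, with $\dim_{\mathbb R}\cS=4\nu$. On $\cS_+$ the form $\gamma^i$ is the product of the antisymmetric form on $\mathbb C^2$ and an antisymmetric form $\Gamma^i$ on $\mathbb C^\nu$. Similarly, $\gamma^i$ on the dual space defines $\tilde\Gamma^i$, and $\Gamma^i\tilde\Gamma^j+\Gamma^j\tilde\Gamma^i=2\delta^{ij}$.

Convert the vector index of $t_+$ into an undotted and a dotted spinor index. Tracelessness then means symmetry in the two undotted indices. We may thus choose
\be
t_{1\dot c}=\vartheta_{\dot c}\;e_1\otimes z_1\,,\qquad t_{2\dot c}=\vartheta'_{\dot c}\;e_2\otimes z_2\,,
\ee
where $e_1,e_2$ is a basis of $\mathbb C^2$, $z_1,z_2\in\mathbb C^\nu$ are arbitrary, and $\vartheta,\vartheta'$ are Grassmann parameters. The only non-zero components of $S^i$ are $S^i_{1\dot c,2\dot d}=-S^i_{2\dot d,1\dot c}\propto\vartheta_{\dot c}\vartheta'_{\dot d}\,\Gamma^i(z_1,z_2)$. The two non-zero terms of the Pfaffian in \eqref{pf} add up, and we obtain
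\be
\Gamma^i(z_1,z_2)\,\Gamma_i(z_1,z_2)=0\,.\label{null}
\ee
Polarizing gives $\Gamma^i(z_1,z_2)\Gamma_i(z_3,z_4)+\Gamma^i(z_1,z_4)\Gamma_i(z_3,z_2)=0$. Contracting the slots $z_1,z_2$ with $\tilde\Gamma^j$ gives
\be
{\rm tr}(\Gamma^i\tilde\Gamma^j)\,\Gamma_i+\Gamma_i\tilde\Gamma^j\Gamma^i=0\,.
\ee
The second term is $(2-d)\Gamma^j$. The trace is a Spin($d$) invariant tensor, so it equals $\nu\delta^{ij}$ unless $d=2$. Therefore
\be
D=6\qquad\text{or}\qquad\dim_{\mathbb R}\cS=4(D-6)\,.
\ee
The real spinor has dimension 8 for $D=5$, 16 for $7\leq D\leq10$, and 32 for $D=11$. For $D\geq12$ its dimension is at least $2^{\lfloor(D-1)/2\rfloor}>4(D-6)$. The second alternative thus holds only for $D=10$.

A solution for $D=6$ is obtained by restricting the ten dimensional one. Choose four internal directions, drop the fields with a vector index along them, and keep the spinors that are singlets of one SU(2) factor of their Spin(4). These spinors form the chiral representation of Spin(1,5), and $T$ preserves them. A bilinear of singlets cannot be a vector of Spin(4), so the four extra directions drop out of $O_K$ and of the form \eqref{jl} of $\cL_4$. Hence the ten dimensional $\cI$ restricts to the six dimensional one, with $\cL_4$ given by \eqref{jl}, and it is neutral.

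In summary, \emph{the family defined in this section contains an S-duality invariant action if and only if $D=6$ or $D=10$.}

\section{Conclusions}\label{conclu}

We have shown that the freedom left by $\beta$ symmetry in the fermionic sector of heterotic supergravity is removed by S-duality. After the two field normalizations are discounted, the family found in \cite{bnr} has three parameters. S-duality fixes one at bilinear order and two at quartic order. It also fixes its own action on the fermions, which is given in ten dimensional form in \eqref{cov}. The input consists of the field content and of bosonic symmetries.

The quartic conditions are strongly overdetermined. In ten dimensions they hold because of the cyclic Fierz identity. Conversely, they imply its projection \eqref{null}, and this selects the dimension. The same identity is required for supersymmetry of Yang--Mills theory \cite{bss}, and it also follows from color-kinematics duality for adjoint fermions (see Section 2.6 of \cite{ck}). Here it arises from duality invariance of a gravitational action.

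Our analysis has some limits. Like $\beta$ symmetry, S-duality holds only in the presence of isometries. Unlike it, S-duality acts non-locally on the bosonic potentials and is a symmetry of the field equations. We have worked at leading order in $\alpha'$. Tree level corrections have a different weight under the rescaling of $\tau$, so the argument does not extend to them as it stands. For $D\neq10$ we kept the three bilinear terms \eqref{bil} without claiming that they are the most general ones, and we have not addressed uniqueness for $D=6$.

The fermion bilinears of type II supergravity have been constructed from O($d$)$\times$O($d$) invariants in \cite{hm}, and $\beta$ symmetry has been lifted to a tri-vector symmetry in eleven dimensions in \cite{tri}. It would be interesting to know whether bosonic dualities also determine the quartic terms of the maximal theories.

\appendix

\section{Notation and definitions}\label{apa}

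We use the conventions of \cite{bnr}: a mostly plus metric, $\{\gamma_a,\gamma_b\}=2\eta_{ab}$, $dH=-\frac12F^I\wedge F_I$ and
\be
\nabla_a\psi_b=\partial_a\psi_b+w_{ab}{}^c\psi_c+\tfrac14w_{acd}\gamma^{cd}\psi_b\,.
\ee
A dot or a square denotes the contraction of all indices, with no combinatorial factor. Fermions anticommute, and
\be
\bar\eta\,\gamma^{a_1}\cdots\gamma^{a_k}\eta'=(-1)^k\,\bar\eta'\gamma^{a_k}\cdots\gamma^{a_1}\eta\,.\label{flip}
\ee

In four dimensions $\epsilon^{0123}=1$ and $*F_{\alpha\beta}=\frac12\epsilon_{\alpha\beta\gamma\delta}F^{\gamma\delta}$. The matrix $J$ squares to $-1$, anticommutes with $\gamma^\alpha$ and commutes with $\gamma^i$. We split spinors and two-forms by $J\eta_\pm=\pm i\eta_\pm$ and $*F^\pm=\pm iF^\pm$, and call $F^+$ self-dual. Note that $F^+\cdot G^-=0$. A bilinear with an even number of external $\gamma$ matrices pairs spinors with equal subscripts, and one with an odd number pairs opposite subscripts. By \eqref{T}, the charges are
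\be
\zeta_\pm,\,t_\pm:\ \pm\tfrac12\,,\qquad\lambda_\pm:\ \pm\tfrac32\,,\qquad\xi_\pm,\,s_\pm:\ \mp\tfrac12\,.
\ee

\subsection{Useful $\gamma$-identities}

In any dimension,
\be
\gamma^{\alpha\beta\gamma\delta}=\epsilon^{\alpha\beta\gamma\delta}J\,,\quad\gamma^{\alpha\beta\gamma}=\epsilon^{\alpha\beta\gamma\delta}J\gamma_\delta\,,\quad*\gamma^{\alpha\beta}=J\gamma^{\alpha\beta}\,,\quad[\gamma_\gamma,\gamma_{\alpha\beta}]=4\eta_{\gamma[\alpha}\gamma_{\beta]}\,.\label{basic}
\ee
In particular $\gamma_{\alpha\beta}\eta_+$ is self-dual. If $\Gamma=\gamma_{abc}$ has $p$ external indices and $c=2p-4$, then
\be
\gamma^\delta\Gamma\gamma_\delta=c\,\Gamma\,,\qquad\gamma^{\alpha\beta}\Gamma\gamma_{\alpha\beta}=(4-c^2)\,\Gamma\,.\label{sand}
\ee
For $\gamma$-traceless $t$, moving $\gamma_\gamma$ to the left gives
\be
\bar t^\gamma\gamma^\delta\Gamma\gamma_\gamma t_\delta=-2\bar t^\delta\Gamma t_\delta+\begin{cases}0\,,&\Gamma=\gamma_{ijk}\,,\\ 8\,\bar t_\alpha\gamma_it_\beta\,,&\Gamma=\gamma_{\alpha\beta}\gamma_i\,.\end{cases}\label{tt}
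\ee
In the second case, the left hand side is anti-self-dual when $t=t_+$. Hence
\be
\bar t_+^\delta\gamma_{\alpha\beta}\gamma_it_{\delta+}=4\big(\bar t_{\alpha+}\gamma_it_{\beta+}\big)^+\,.\label{tS}
\ee

In ten dimensions, spinors of equal chirality satisfy
\begin{gather}
\eta^A\bar\eta_A=\tfrac1{96}\big(\bar\eta^A\gamma^{abc}\eta_A\big)\gamma_{abc}\,,\label{fierz}\\
(\bar A\gamma^aB)(\bar C\gamma_aD)+(\bar A\gamma^aC)(\bar D\gamma_aB)+(\bar A\gamma^aD)(\bar B\gamma_aC)=0\,.\label{cyc}
\end{gather}
Two projections of \eqref{cyc} will be needed:
\begin{gather}
\epsilon^{\alpha\beta\gamma\delta}(\bar\eta_{\alpha+}\gamma^i\eta_{\beta+})(\bar\eta_{\gamma+}\gamma_i\eta_{\delta+})=0\,,\label{cyc1}\\
(\bar A_+\gamma^iB_+)(\bar C_-\gamma_iD_-)=(\bar A_+\gamma^\gamma C_-)(\bar B_+\gamma_\gamma D_-)-(A\leftrightarrow B)\,.\label{cyc2}
\end{gather}
From \eqref{fierz} and $\gamma^a\gamma^{bcd}\gamma_a=-4\gamma^{bcd}$ we also get
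\be
-\frac{y\cdot y}{192}+\frac{y\cdot Z}{384}=-\frac18j^a_{AB}\,j_a^{AB}+\frac14\ell_A\ell^A\,,\qquad j^a_{AB}=\bar\Psi_A\gamma^a\Psi_B\,,\quad\ell_A=\bar\rho\Psi_A\,.\label{jl}
\ee

\subsection{Change of variables}\label{apa2}

To derive \eqref{explicit}, insert $\psi_\alpha=\zeta_\alpha+\frac12\gamma_\alpha\lambda$ and $\rho=s+\lambda$ in \eqref{bil4}. The individual terms are
\begin{align}
\bar\psi^\alpha\slashed\cD\psi_\alpha&\simeq\bar\zeta^\alpha\slashed\cD\zeta_\alpha+2\bar\zeta^\alpha\cD_\alpha\lambda+\bar s\slashed\cD\lambda+\tfrac12\bar\lambda\slashed\cD\lambda\,,\nonumber\\
\bar\psi^\alpha\cD_\alpha\rho&=\bar\zeta^\alpha\cD_\alpha\rho-\tfrac12\bar\lambda\slashed\cD\rho\,,\nonumber\\
v_\alpha\bar\psi^\alpha\sigma-\tfrac12\bar\psi_\alpha\slashed v\gamma^\alpha\rho&=\tfrac12\bar\zeta_\alpha\slashed v\gamma^\alpha\lambda\,,\nonumber\\
\bar\psi^\alpha J\slashed k\psi_\alpha&=\bar\zeta^\alpha J\slashed k\zeta_\alpha+\bar\zeta^\alpha J\slashed k\gamma_\alpha\lambda-\tfrac12\bar\lambda J\slashed k\lambda\,,\nonumber\\
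k^\delta\bar\psi^\alpha J\gamma_{\alpha\beta\delta}\psi^\beta&=k^\delta\bar\zeta^\alpha J\gamma_{\alpha\beta\delta}\zeta^\beta-2k^\delta\bar\zeta^\alpha J\gamma_{\alpha\delta}\lambda-\tfrac32\bar\lambda J\slashed k\lambda\,,\nonumber\\
k^\delta\bar\psi^\alpha J\gamma_{\alpha\delta}\rho&=k^\delta\bar\zeta^\alpha J\gamma_{\alpha\delta}\rho+\tfrac32\bar\lambda J\slashed k\rho\,,\nonumber\\
\bar\psi^\gamma\slashed K\psi_\gamma&=\bar\zeta^\gamma\slashed K\zeta_\gamma+\bar\zeta^\gamma\slashed K\gamma_\gamma\lambda\,,\nonumber\\
K_{i\alpha\beta}\bar\psi^\alpha\gamma^i\psi^\beta&=K_{i\alpha\beta}\big(\bar\zeta^\alpha\gamma^i\zeta^\beta+\bar\zeta^\alpha\gamma^i\gamma^\beta\lambda\big)+\tfrac14\bar\lambda\slashed K\lambda\,,\nonumber\\
K_{i\alpha\beta}\bar\psi^\alpha\gamma^\beta\gamma^i\rho&=K_{i\alpha\beta}\bar\zeta^\alpha\gamma^\beta\gamma^i\rho-\tfrac12\bar\lambda\slashed K\rho\,,
\end{align}
where $\simeq$ is equality up to a total derivative. The terms quadratic in $\zeta$ are recombined with
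\begin{gather}
\gamma^{\alpha\beta\gamma}=\gamma^\alpha\gamma^\beta\gamma^\gamma-\eta^{\alpha\beta}\gamma^\gamma-\eta^{\beta\gamma}\gamma^\alpha+\eta^{\alpha\gamma}\gamma^\beta\,,\\
\bar s\slashed Ks-\bar\zeta^\gamma\slashed K\zeta_\gamma+4K_{i\alpha\beta}\bar\zeta^\alpha\gamma^\beta\gamma^is=\bar\zeta^\alpha\slashed K\gamma_{\alpha\beta}\zeta^\beta=2\bar\zeta^\alpha\big(J{*K}-K\big)_{i\alpha\beta}\gamma^i\zeta^\beta\,.
\end{gather}

\section{Invariance of the quartic interactions}\label{apb}

We show that \eqref{I} is neutral when \eqref{q} holds, and set $a=1$. Complex conjugation exchanges the subscripts $\pm$, so it suffices to treat one term of each conjugate pair.

\subsection{Terms with four $\xi$}

These are $-\frac1{192}x\cdot x-\frac12X^2+\frac1{192}x_{(2)}\cdot x_{(2)}$, where the last term is $\frac18O_K^2$. The $p=2$ components cancel. The bilinears $X$, $x_{(1)}$ and $x_{(3)}$ are neutral. The $\xi_+\xi_+$ part of $x_{(0)}$ lies in the $\bf10$ of SU(4), whose square has no singlet, so $x_{(0)}\cdot x_{(0)}$ is neutral too.

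\subsection{Terms with two $\xi$}

By \eqref{fierz}, these terms are $\frac1{384}x^{abc}\cY_{abc}$. For $\Gamma=\gamma_{abc}$,
\be
\cY=-4\bar\psi^\delta\Gamma\psi_\delta+\bar\rho\Gamma\rho+\tfrac14\bar\Theta^{\alpha\beta}\Gamma\Theta_{\alpha\beta}+\cY'\,.
\ee
The cross terms of $X^2$ and $O_K^2$ give $\cY'_{\alpha\beta\gamma}=-16\epsilon_{\alpha\beta\gamma\delta}X^\delta$ and $\cY'_{\alpha\beta i}=-8\sqrt2\,O_{Ki\alpha\beta}$, both taken at $\xi=0$. The other components of $\cY'$ vanish. Inserting $\psi_\alpha=t_\alpha+\frac14\gamma_\alpha(s+2\lambda)$ and using \eqref{sand},
\begin{align}
\cY={}&\tfrac14c(c+4)\bar\lambda\Gamma\lambda+\tfrac14(c+4)\bar s\Gamma s+(c+2)\big(\bar s\Gamma\lambda-2\bar t^\delta\Gamma\gamma_\delta\lambda-2\bar t^\delta\Gamma t_\delta\big)\nonumber\\
&-2\bar t^\delta\Gamma\gamma_\delta s+2\bar t^\gamma\gamma^\delta\Gamma\gamma_\gamma t_\delta+\cY'\,.
\end{align}

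For odd $p$, $x_{(p)}$ is neutral, and the only charged terms of $\cY$ are those linear in $\lambda$. For $p=1$ they vanish because $c+2=0$. For $p=3$ the explicit ones add up to $-8\bar\zeta^\delta\Gamma\gamma_\delta\lambda$, and this cancels the term $+8\bar\zeta^\delta\Gamma\gamma_\delta\lambda$ of $\cY'$.

For $p=0$, we have $\bar t^\delta\Gamma\gamma_\delta=0$, and \eqref{tt} leaves $\cY=-2\bar s\Gamma\lambda$. The $\xi_+\xi_+$ part of $x_{(0)}$ is a $\bf10$ of charge $-1$. It pairs only with the $\overline{\bf10}$, namely $\bar s_+\Gamma\lambda_+$, which has charge $+1$.

For $p=2$, the $\xi_+\xi_+$ part of $x_{(2)}$ is self-dual and has charge $-1$. The self-dual part of $\cY'$ is
\be
-16\big(\bar t_{\alpha-}\gamma_it_{\beta-}\big)^+-\bar s_+\Gamma s_++4\bar t_+^\delta\Gamma\gamma_\delta\lambda_-\,.
\ee
There is no $t_-s_+$ term, because that bilinear is anti-self-dual. Using \eqref{tt}, these three terms cancel against the explicit ones, and
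\be
\cY^+=2\bar s_+\Gamma\lambda_+-2\bar t_+^\delta\Gamma\gamma_\delta s_--8\bar t_+^\delta\Gamma t_{\delta+}+16\big(\bar t_{\alpha+}\gamma_it_{\beta+}\big)^+\,.
\ee
Every term has charge $+1$, as required.

\subsection{Terms without $\xi$}

We use the form \eqref{jl} of $\cL_4$. The fields $\zeta_+$ and $\lambda_-$ are in the $\bf4$ of SU(4), and $\zeta_-$ and $\lambda_+$ are in the $\overline{\bf4}$. An invariant has either four fields of the same kind or two of each.

\paragraph{Four fields in the $\bf4$.} Only $j^i$ and $O_K$ contribute. Define
\be
S^i_{\alpha\beta}=\bar\zeta_{\alpha+}\gamma^i\zeta_{\beta+}\,,\qquad U^i_{\alpha\beta}=\bar\zeta^\gamma_+\gamma_{\alpha\beta}\gamma_\gamma\gamma^i\lambda_-\,,
\ee
where $U$ is self-dual. Then $O_K=\sqrt2(S^-+\frac14U)$. By \eqref{basic}, the self-dual part of $j^i_{\alpha\beta}$ is $j^+=S^++\frac14U$. Identity \eqref{cyc1} gives $j^{+2}=j^{-2}$ and $S^{+2}=S^{-2}$. Therefore
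\be
-\tfrac18j^2+\tfrac18O_K^2=-\tfrac14\big(S^++\tfrac14U\big)^2+\tfrac14\big(S^{-2}+\tfrac1{16}U^2\big)=-\tfrac18S\cdot U\,,
\ee
which is neutral.

\paragraph{Two fields of each kind.} Let $B_{\alpha\beta\gamma}=\bar\psi_{\alpha+}\gamma_\gamma\psi_{\beta-}$. By \eqref{cyc2}, the part of $-\frac18j^2$ in this sector is the quadratic form
\be
Q(B)=-\tfrac14B_{\alpha\beta\gamma}B^{\alpha\beta\gamma}+\tfrac12B_{\alpha\beta\gamma}B^{\beta\alpha\gamma}-\tfrac14B^\alpha{}_{\alpha\gamma}B_\beta{}^{\beta\gamma}\,.
\ee
Let $S'$ and $U'$ be defined like $S$ and $U$ with the subscripts $\pm$ exchanged. We must show that
\be
Q(B)+\tfrac14\ell^2-\tfrac12X^2+\tfrac18\big(S\cdot U'+U\cdot S'\big)\label{dd}
\ee
has no terms of charge 4 or 2. Each of $B$, $\ell$ and $X$ has parts of charge $0$ and $\pm2$. With $f_\alpha=\bar\zeta_+^\beta\gamma_\alpha\gamma_\beta\lambda_+$, the parts of charge 2 are
\be
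B^{(2)}_{\alpha\beta\gamma}=\tfrac12\bar\zeta_{\alpha+}\gamma_\gamma\gamma_\beta\lambda_+\,,\qquad\ell^{(2)}=\tfrac12f\,,\qquad X^{(2)}=-\tfrac i2f\,.
\ee

For charge 4, write $\bar\zeta_{\alpha+}\gamma_\beta\gamma_\gamma\lambda_+=E_\alpha\eta_{\beta\gamma}+G_{\alpha\beta\gamma}$ and $g_\gamma=G^\alpha{}_{\alpha\gamma}$, so that $f=E-g$. The tensor $G$ is self-dual in its last two indices, so $\epsilon^{\alpha\beta\gamma\delta}G_{\alpha\beta\gamma}=2ig^\delta$. Squaring this relation gives $G_{\alpha\beta\gamma}G^{\beta\alpha\gamma}=\frac12G^2-g^2$. Hence
\be
Q(B^{(2)})=-\tfrac1{16}(4E^2+G^2)+\tfrac18\big(E^2+2E\cdot g+\tfrac12G^2-g^2\big)-\tfrac1{16}f^2=-\tfrac3{16}f^2\,.
\ee
This cancels $\frac14(\ell^{(2)})^2-\frac12(X^{(2)})^2=\frac3{16}f^2$.

The part of \eqref{dd} of charge 2 is
\be
B^{(0)}\cdot M+\tfrac14f\cdot\ell^{(0)}+\tfrac i2f\cdot X^{(0)}+\tfrac18S\cdot U'\,,\label{ch2}
\ee
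where
\be
M_{\alpha\beta\gamma}=-\tfrac14\bar\zeta_{\alpha+}\gamma_\gamma\gamma_\beta\lambda_++\tfrac12\bar\zeta_{\beta+}\gamma_\gamma\gamma_\alpha\lambda_+-\tfrac14\eta_{\alpha\beta}f_\gamma\,.
\ee
In terms of $C_{\alpha\beta\gamma}=\bar\zeta_{\alpha+}\gamma_\gamma\zeta_{\beta-}$ and $\Lambda_\alpha=\bar\lambda_-\gamma_\alpha\lambda_+$, the neutral parts are
\begin{align}
B^{(0)}_{\alpha\beta\gamma}&=C_{\alpha\beta\gamma}-\tfrac14\big(\eta_{\alpha\gamma}\Lambda_\beta+\eta_{\beta\gamma}\Lambda_\alpha-\eta_{\alpha\beta}\Lambda_\gamma-i\epsilon_{\alpha\gamma\beta\delta}\Lambda^\delta\big)\,,\nonumber\\
\ell^{(0)}_\delta&=C_{\delta\beta}{}^\beta-C_{\alpha\delta}{}^\alpha\,,\qquad X^{(0)}_\delta=-\tfrac12\epsilon_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma}-\tfrac{3i}4\Lambda_\delta\,.
\end{align}

Consider the terms with $\Lambda$. Contracting the bracket in $B^{(0)}$ with the three terms of $M$ gives $-(E+g)\cdot\Lambda$, $2E\cdot\Lambda$ and $\frac12f\cdot\Lambda$. Thus $B^{(0)}\cdot M$ contributes $-\frac38f\cdot\Lambda$. This cancels the contribution $+\frac38f\cdot\Lambda$ of $\frac i2f\cdot X^{(0)}$.

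Finally consider the terms with $C$. Those containing $f$ add up to
\be
\tfrac14C^{\alpha\beta\gamma}\big(\eta_{\beta\gamma}f_\alpha-\eta_{\alpha\gamma}f_\beta-\eta_{\alpha\beta}f_\gamma-i\epsilon_{\alpha\beta\gamma\delta}f^\delta\big)=-\tfrac14C^{\alpha\beta\gamma}\,\bar\zeta_+^\kappa\gamma_\gamma\gamma_\alpha\gamma_\beta\gamma_\kappa\lambda_+\,.
\ee
By \eqref{cyc2}, $S\cdot U'=-2C^{\alpha\beta\gamma}\bar\zeta_+^\kappa\gamma_\gamma\gamma_{\alpha\kappa}\gamma_\beta\lambda_+$. The terms of \eqref{ch2} with $C$ are therefore
\be
-\tfrac14C^{\alpha\beta\gamma}\,\bar\zeta_+^\kappa\gamma_\gamma\big(\eta_{\kappa\alpha}\gamma_\beta-2\eta_{\kappa\beta}\gamma_\alpha+\gamma_\alpha\gamma_\beta\gamma_\kappa+\gamma_{\alpha\kappa}\gamma_\beta\big)\lambda_+\,.
\ee
The bracket equals $\gamma_\alpha(\{\gamma_\beta,\gamma_\kappa\}-2\eta_{\beta\kappa})=0$. This completes the proof that $T\,\cI=0$.

\end{document}
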